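\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Causal Solutions of the BEKK and VEC Models:\\[0.5ex]
A Sharp Contraction Condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract}\\[1ex]
The stationarity theory of the BEKK and VEC models rests on Markov chain
arguments. These need innovations with a density, and they do not tell whether
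the process is a function of its innovations. Boussama, Fuchs and Stelzer asked
for a contraction condition that dispenses with the density. We give such a
condition and show that its constant is optimal. Let $a$ and $b$ bound the trace
norms of the ARCH and the GARCH operator, with $a+b<1$. If $2a+b\le 1$, then in
every dimension and for every standardized innovation law there is a unique
stationary solution, and it is causal. If the inequality is strict, the solution
is geometrically weakly dependent. If $2a+b>1$, we construct a Gaussian BEKK
model which is covariance stationary and $\beta$-mixing but has no causal
solution, and a model with singular innovations which has more than one
stationary law. For triangular coefficients and the Cholesky root we prove
contraction on the whole region of covariance stationarity.
\end{small}

\section{Introduction}\label{s:intro}

The VEC model of Bollerslev, Engle and Wooldridge~\cite{bew} and its BEKK
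parametrization, due to Engle and Kroner~\cite{ek}, are the basic multivariate
versions of the GARCH model. In both, the vector of returns is
$y_k=H_k^{1/2}\eps_k$, where the innovations $\eps_k$ are i.i.d.\ and $H_k$ is an
affine function of earlier values of $H$ and $yy^T$. In the scalar case the
conditional variance solves a linear recursion with random coefficients, and the
stationary solution is an explicit function of the past innovations (cf.\
Nelson~\cite{nelson} and Bougerol and Picard~\cite{bp}). A solution which is a
function of the past innovations is called causal. A large part of asymptotic
theory starts from such a representation. Examples are the dependence measures of
Wu~\cite{wu}, the strong approximations of Berkes et al.~\cite{blw}, and the
$m$-dependent approximations of Aue et al.~\cite{ahhr} and H\"ormann and
Kokoszka~\cite{hk}. In dimension two or more the matrix square root makes the
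recursion nonlinear, and no explicit formula is available.

The standard existence result is Theorem~2.4 of Boussama, Fuchs and
Stelzer~\cite{bfs}. Suppose that the innovations have a density, that zero is an
interior point of their support, and that the sum of the coefficient operators
has spectral radius less than one. Then the BEKK equations have a unique strictly
stationary solution, which has finite variance and is geometrically
$\beta$-mixing. This condition underlies the estimation theory of the model (cf.\
Comte and Lieberman~\cite{cl}), and it is also the one used for recent extensions
(cf.\ Gong and Jiang~\cite{gj}).

The theorem leaves two questions open. First, it says nothing about innovations
without an absolutely continuous part, such as resampled residuals. Remark~2.5(iv)
of \cite{bfs} raises the problem of finding a contraction condition, in terms of
the BEKK matrices, that would give weak dependence for such innovations. General
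Lipschitz criteria are available (cf.\ Doukhan and Wintenberger~\cite{dw} and
Bardet and Wintenberger~\cite{bw}), and the difficulty is to control the square
root. Second, the Markov chain construction makes $\eps_k$ independent of the
past, but it does not make $H_k$ a function of the earlier innovations. This is
the distinction between weak and strong solutions, known from Tsirelson's
equation (cf.\ Yor~\cite{yor}). For Gaussian BEKK models without lagged $H_k$,
Pedersen and Wintenberger~\cite{pw} and Matsui and Pedersen~\cite{mp} obtain a
causal solution of a linear recursion that generates the same law. That recursion
is driven by auxiliary noise and not by the $\eps_k$.

We answer both questions. Our starting point is the method which H\"ormann,
Horv\'ath and Reeder~\cite{hhr} developed for the functional ARCH model, building
on Wu and Shao~\cite{ws}. One runs two trajectories with the same innovations and
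shows that a moment of their distance contracts. Uniqueness, causality and
$m$-dependent approximations then follow together. We use this comparison in both
directions. A positive moment of the distance shows that trajectories merge below
a certain threshold. A negative moment shows that above the threshold they can
repel each other. Negative moments play a similar role in the theory of stochastic
flows (cf.\ Baxendale and Stroock~\cite{bs}).

Section~\ref{s:model} contains the contraction condition and its consequences. In
Section~\ref{s:sharp} we show that it cannot be improved, and in particular that
the solution found in \cite{bfs} need not be causal. Section~\ref{s:example}
illustrates the results, and the proofs are collected in Section~\ref{s:proofs}.

The following notation is used throughout. We write $|x|$ for the Euclidean norm
of a vector, and $\|M\|$ and $\|M\|_\cS$ for the operator and the
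Hilbert--Schmidt norm of a matrix. The symmetric $d\times d$ matrices form the
space $\mathbb{S}$, which is ordered by the cone $\mathbb{S}^+$ of non-negative
definite matrices. A linear map $\Phi$ on $\mathbb{S}$ is called positive if
$\Phi(\mathbb{S}^+)\subset\mathbb{S}^+$. Its spectral radius is $\rho(\Phi)$, its
adjoint is $\Phi^*$, and its trace norm is
$$
\|\Phi\|_1=\sup\{\tr\Phi(X):\,X\in\mathbb{S}^+,\ \tr X=1\}=\|\Phi^*(I)\|.
$$
We have $\rho(\Phi)\le\|\Phi\|_1$. If $\Phi(X)=\sum_l F_lXF_l^T$, then
$\|\Phi\|_1=\|\sum_lF_l^TF_l\|$. For a random vector $x$ we put
$\nu_p(x)=(E|x|^p)^{1/p}$. The constants $c<\infty$ and $0<\theta<1$ may change
from line to line.

\section{The BEKK and VEC models}\label{s:model}

We first fix the model and the meaning of a solution.

\begin{Definition}\label{d:vec}
Let $\{\eps_k\}$ be i.i.d.\ in $\mathbb{R}^d$ with $E\eps_0=0$ and
$E\eps_0\eps_0^T=I$. Let $C$ be positive definite, let $\cA_i,\cB_i$,
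$1\le i\le r$, be positive maps, and let $\sigma$ be a continuous function of a
positive definite matrix with $\sigma(H)\sigma(H)^T=H$. A stationary solution of
the VEC model is a strictly stationary sequence
$\{(y_k,H_k,\eps_k),\,k\in\mathbb{Z}\}$ with $H_k\in\mathbb{S}^+$ such that
\begin{equation}\label{e:y}
y_k=\sigma(H_k)\eps_k,
\end{equation}
\begin{equation}\label{e:H}
H_k=C+\sum_{i=1}^r\big\{\cA_i(y_{k-i}y_{k-i}^T)+\cB_i(H_{k-i})\big\},
\end{equation}
and $\eps_k$ is independent of $\{H_j,\,j\le k;\ \eps_j,\,j<k\}$. The solution is
causal if $H_k$ is a measurable function of $\eps_{k-1},\eps_{k-2},\ldots$. We
speak of a BEKK model if each $\cA_i$ and $\cB_i$ is a finite sum of maps
$X\mapsto FXF^T$.
\end{Definition}

Unless stated otherwise, $\sigma(H)=H^{1/2}$ is the symmetric root. For $d\ge3$
not every VEC model is a BEKK model (cf.\ Stelzer~\cite{stelzer}). Put
$\cA=\sum_i\cA_i$ and $\cB=\sum_i\cB_i$. The usual condition for covariance
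stationarity is in force in all that follows.

\begin{Assumption}\label{a:rho}
$\rho(\cA+\cB)<1$.
\end{Assumption}

Under this assumption $\rho(\cB)<1$, and every stationary solution satisfies
\begin{equation}\label{e:inf}
H_k=C_\infty+\sum_{j\ge1}\Phi_j(y_{k-j}y_{k-j}^T),
\qquad C_\infty=(\mathrm{id}-\cB)^{-1}(C),
\end{equation}
where the positive maps $\Phi_j$ are the coefficients of the power series
$\Phi(z)=(\mathrm{id}-\sum_iz^i\cB_i)^{-1}\sum_iz^i\cA_i$ (see
Lemma~\ref{l:basic}). Our condition concerns their sum
$$
\Psi=\sum_{j\ge1}\Phi_j=(\mathrm{id}-\cB)^{-1}\cA.
$$

\begin{Theorem}\label{th:exist}
If $\|\Psi\|_1\le1/2$, then \eqref{e:y} and \eqref{e:H} have a unique stationary
solution. It is causal, so that
\begin{equation}\label{e:g}
y_k=g(\eps_k,\eps_{k-1},\ldots)
\end{equation}
with a measurable function $g$.
\end{Theorem}

Uniqueness means that every stationary solution is given by \eqref{e:g}, with the
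same $g$. The condition involves neither the dimension, nor the intercept, nor
the law of the innovations. Since $\|\Psi\|_1\le\|\cA\|_1/(1-\|\cB\|_1)$ when
$\|\cB\|_1<1$, it holds in that case if
\begin{equation}\label{e:simple}
2\|\cA\|_1+\|\cB\|_1\le1.
\end{equation}
With a strict inequality we also obtain a rate.

\begin{Theorem}\label{th:weak}
Assume that $\|\Psi\|_1<1/2$. Let $\{\eps_k'\}$ be an independent copy of
$\{\eps_k\}$ and put
$y_{km}=g(\eps_k,\ldots,\eps_{k-m+1},\eps'_{k-m},\eps'_{k-m-1},\ldots)$. Then
\begin{equation}\label{e:gmc}
E|y_k-y_{km}|^p\le c\theta^m,\qquad m\ge1,
\end{equation}
holds with $p=2$.
\end{Theorem}

Inequality \eqref{e:gmc} is the geometric moment contraction of \cite{ws}. It
shows that $\{y_k\}$ is $L^2$--$m$--approximable in the sense of \cite{hk}.
Moreover, $\{y_{kk},\,k\ge1\}$ is a copy of $\{y_k,\,k\ge1\}$ which is independent
of the past at time $0$. Hence the $\tau$-dependence coefficients of Dedecker and
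Prieur~\cite{dp} decay geometrically. This is the conclusion asked for in
\cite{bfs}.

The choice of the square root does not affect the results of \cite{bfs}, but it
matters here. The next theorem covers the scalar and the diagonal BEKK model with
no condition other than Assumption~\ref{a:rho}.

\begin{Theorem}\label{th:chol}
Consider a BEKK model in which all matrices $F$ are lower triangular, and let
$\sigma(H)$ be the lower triangular Cholesky factor of $H$. Then there is a unique
stationary solution, it is causal, and \eqref{e:gmc} holds for every $0<p<2$.
\end{Theorem}

For general coefficients, the norm in Theorem~\ref{th:weak} can be replaced by a
spectral radius if the root is adapted to the model.

\begin{Proposition}\label{p:root}
If $\rho(2\cA+\cB)<1$, then there is a positive definite $\Gamma$ such that the
conclusions of Theorems~\ref{th:exist} and \ref{th:weak} hold for
$\sigma(H)=\Gamma^{-1}(\Gamma H\Gamma)^{1/2}$.
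\end{Proposition}

We return to the symmetric root and record two further consequences. Limit
theorems for sample covariances require \eqref{e:gmc} with $p>2$.

\begin{Proposition}\label{p:moments}
Let $p\ge2$ and $\mu_p=\sup_{|u|=1}\nu_p^2(u^T\eps_0)<\infty$. If
$2\mu_p\sum_j\|\Phi_j\|_1<1$, then $E|y_0|^p<\infty$ and \eqref{e:gmc} holds.
\end{Proposition}

The solution is also a Lipschitz function of the innovation law in the
Wasserstein distance. This is the kind of estimate needed when the innovations are
replaced by standardized residuals.

\begin{Proposition}\label{p:stable}
Assume that $\|\Psi\|_1<1/2$. Let $(\eps_k,\tilde\eps_k)$ be i.i.d.\ pairs whose
components have mean zero and covariance $I$, and let $\{y_k\}$ and
$\{\tilde y_k\}$ be the corresponding solutions. Then
$$
\nu_2(y_0-\tilde y_0)\le
\frac{\nu_2(\tilde y_0)}{1-(2\|\Psi\|_1)^{1/2}}\,\nu_2(\eps_0-\tilde\eps_0).
$$
\end{Proposition}

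\section{Models without a causal solution}\label{s:sharp}

One might suspect that the factor $2$ in \eqref{e:simple} comes from the method of
proof. In this section we show that it is needed, even for normal innovations.

\begin{Theorem}\label{th:sharp}
Let $a>0$ and $b\ge0$ satisfy $a+b<1<2a+b$. There is a BEKK model of order $r=1$
with $\|\cA\|_1\le a$, $\|\cB\|_1\le b$ and standard normal innovations which has
no causal stationary solution.
\end{Theorem}

Thus, for $a+b<1$, all models with $\|\cA\|_1\le a$ and $\|\cB\|_1\le b$ have a
causal solution if and only if $2a+b\le1$. Taking $b=0$ shows that the constant
$1/2$ in Theorem~\ref{th:exist} is best possible.

The model in Theorem~\ref{th:sharp} satisfies all assumptions of \cite{bfs}, so
its stationary solution is unique in law and geometrically $\beta$-mixing. The
innovations can be recovered from the observations by \eqref{e:inf} and
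\eqref{e:y}, but the observations cannot be recovered from the innovations. In
particular, when the solution of \cite{bfs} is called non-anticipative, the word
can only refer to the independence required in Definition~\ref{d:vec}.

Without a density, uniqueness in law breaks down at the same threshold.

\begin{Proposition}\label{p:nonunique}
Let $a$ and $b$ be as in Theorem~\ref{th:sharp}. There are a BEKK model with
$\|\cA\|_1\le a$ and $\|\cB\|_1\le b$, and an innovation law with covariance $I$
and standard normal marginals, for which two stationary solutions have different
laws.
\end{Proposition}

A mixture of these two solutions is stationary and not ergodic. So no contraction
argument, whichever coupling it uses, can cover all innovation laws under
Assumption~\ref{a:rho} alone.

We now describe the model behind Theorem~\ref{th:sharp}. Since $2a/(1-b)>1$, we
can fix $J\ge1$ and $0<a_0<a$ such that
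\begin{equation}\label{e:sj}
s_j=a_0b^{j-1},\quad 1\le j\le J,\qquad\text{satisfy}\qquad 2\sum_{j=1}^Js_j>1.
\end{equation}
If $b=0$ we take $J=1$ and $s_1=a_0$. Let $d=Jn$ and split $\mathbb{R}^d$ into $J$
blocks of length $n$. Given $n\times d$ matrices $W_1,\ldots,W_N$, we write $W(x)$
for the $n\times N$ matrix with columns $W_1x,\ldots,W_Nx$. Let $A_l$ be the
$d\times d$ matrix whose first $n$ rows are $(a_0/N)^{1/2}W_l$ and whose other
rows vanish. Let $B$ be $b^{1/2}$ times the matrix that moves block $j$ to block
$j+1$ and annihilates block $J$. The model is
\begin{equation}\label{e:model}
H_k=C+\sum_{l=1}^NA_ly_{k-1}y_{k-1}^TA_l^T+BH_{k-1}B^T,
\end{equation}
with $C=\mathrm{diag}(I_n,(1-b)I_n,\ldots,(1-b)I_n)$. Iterating $J$ times shows
that $H_k$ is block diagonal, with $j$th block
\begin{equation}\label{e:block}
I_n+\frac{s_j}{N}W(y_{k-j})W(y_{k-j})^T.
\end{equation}
The matrices $W_l$ are supplied by the following lemma. Estimates of this type are
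familiar from the study of random quantum channels (cf.\ Aubrun et
al.~\cite{asw}).

\begin{Lemma}\label{l:W}
There is a constant $c_0$, depending only on $J$, with the following property. For
all $N\ge1$ and $n\ge N^2$ one can choose $W_1,\ldots,W_N$ such that
\begin{equation}\label{e:W}
\big\|W(u)^TW(v)-(u^Tv)I_N\big\|_\cS\le c_0|u||v|,\qquad u,v\in\mathbb{R}^d.
\end{equation}
\end{Lemma}

We will prove that \eqref{e:model} has no causal solution when first $N$ and then
$n$ is chosen large.

\section{An example}\label{s:example}

Consider the diagonal BEKK model
$H_k=C+Ay_{k-1}y_{k-1}^TA+BH_{k-1}B$ with $A=\mathrm{diag}(a_1,\ldots,a_d)$ and
$B=\mathrm{diag}(b_1,\ldots,b_d)$. Here
$$
\rho(\cA+\cB)=\max_i(a_i^2+b_i^2),\qquad
\|\Psi\|_1=\max_i\frac{a_i^2}{1-b_i^2}.
$$
Let the innovations be, for instance, vectors of independent random signs, to
which \cite{bfs} does not apply. With the symmetric root, Theorem~\ref{th:weak}
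gives geometric contraction if $2a_i^2+b_i^2<1$ for all $i$. With the Cholesky
root, Theorem~\ref{th:chol} gives it if $a_i^2+b_i^2<1$ for all $i$. The second
statement covers persistent specifications such as $a_i^2=0.05$, $b_i^2=0.94$.
Theorem~\ref{th:sharp} shows that with the symmetric root some non-diagonal models
with $\|\cA\|_1\le0.05$ and $\|\cB\|_1\le0.94$ have no causal solution. We stress
that our threshold is sharp for the class of all models with given norms, in all
dimensions. It does not decide every individual model above the threshold. For
example, we do not know whether the diagonal model with the symmetric root is
always causal.

The source of the factor $2$ is visible in $H=I+axx^T$. If $u=x/|x|$ and $v$ is
orthogonal to $x$, then the derivative of $H^{1/2}$ with respect to $x$ in
direction $v$ is
$$
\frac{(1+a|x|^2)^{1/2}-1}{|x|}\,(vu^T+uv^T).
$$
Its squared Hilbert--Schmidt norm tends to $2a|v|^2$ as $|x|\to\infty$. The term
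$vu^T$ carries the perturbation forward, and the term $uv^T$ is forced by the
symmetry of the root. In this example the second term points along $u$, the
dominant direction of the next observation, so it mainly changes a length. Model
\eqref{e:model} has $N$ dominant directions in each block. Both terms are then
almost orthogonal to the next observation, and both are amplified again.

\section{Proofs}\label{s:proofs}

We begin with two general facts which hold for any root $\sigma$. The first is
standard. The second is a discrete version of the argument of Yamada and
Watanabe~\cite{yw}.

\begin{Lemma}\label{l:basic}
We have $\rho(\cB)<1$, $\rho(\Psi)<1$ and $\|\Phi_j\|_1\le c\theta^j$. A
stationary solution exists, and every stationary solution satisfies
$E|y_0|^2<\infty$ and \eqref{e:inf}.
\end{Lemma}

\begin{proof}
The matrix $S=\sum_{n\ge0}(\cA+\cB)^n(I)$ satisfies
$(\cA+\cB)(S)=S-I\le\theta S$. Hence $\cB(S)\le\theta S$ and
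$\Psi(S)=S-(\mathrm{id}-\cB)^{-1}(I)\le\theta S$, which bounds the two spectral
radii. For some $z>1$ we still have $\sum_iz^i\cB_i(S)\le z^r\theta S$ with
$z^r\theta<1$. The Neumann series for $\Phi(z)$ then converges. It shows that the
$\Phi_j$ are positive and decay geometrically.

Let $h_k$ be the conditional expectation of $H_k$ given the past at time $0$. For
$k>r$ we have $h_k=C+\sum_i(\cA_i+\cB_i)(h_{k-i})$. If $C\le\kappa(1-\theta)S$,
induction gives $h_k\le(\kappa+\theta^{\lfloor (k-1)/r\rfloor}\zeta)S$, where
$\zeta$ is a finite function of the initial values. For deterministic initial
values the vector formed by $r$ consecutive pairs $(y_k,H_k)$ is therefore a tight
Markov chain. It is Feller, so it has an invariant law by the Krylov--Bogoliubov
theorem, and this yields a stationary solution. For an arbitrary stationary
solution and $t>0$,
$$
E\min(\tr H_0,t)\le\limsup_{k\to\infty}E\min(\tr h_k,t)\le\kappa\tr S.
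$$
Thus $E|y_0|^2=E\tr H_0<\infty$. Iterating \eqref{e:H} in $L^1$ gives
\eqref{e:inf}.
\end{proof}

Given two stationary solutions, we can realize them with the same innovations and
conditionally independent given $\{\eps_k,\,k\in\mathbb{Z}\}$. We call this their
joining.

\begin{Lemma}\label{l:join}
The joining $\{(H_k,H_k',\eps_k)\}$ is strictly stationary, and $\eps_k$ is
independent of $\{H_j,H_j',\,j\le k;\ \eps_j,\,j<k\}$. A solution is causal if and
only if $H_0=H_0'$ a.s.\ in its joining with itself. If $H_0=H_0'$ a.s.\ in every
joining, then the solution is unique.
\end{Lemma}

\begin{proof}
By Definition~\ref{d:vec}, the conditional law of $\{H_j,\,j\le k\}$ given all
innovations depends only on $\{\eps_j,\,j<k\}$. The same is then true for the
product of two such laws, which is also compatible with the shift. This proves the
first claim. Two conditionally independent variables agree a.s.\ if and only if
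their conditional laws are the same point mass. This proves the other two.
\end{proof}

We call $\{y_k\}$ and $\{y_k'\}$ a {\em synchronous pair} if both are bounded in
$L^2$ and adapted to a filtration $\{\cF_k\}$, and if for $k\ge1$ both satisfy
\eqref{e:y} and \eqref{e:inf} with the same $\eps_k$, which is independent of
$\cF_{k-1}$. We write $D_k=y_k'-y_k$. Every joining is a synchronous pair. So is
the pair formed by \eqref{e:g} and its version in which $\eps_j$ is replaced by
$\eps_j'$ for $j\le0$. For the latter, $D_m$ has the law of $y_{km}-y_k$.

The next lemma controls the symmetric root. For BEKK models its inequality also
follows from the one of Araki and Yamagami~\cite{ay}. The proof below needs only
positivity, so it covers all VEC models.

\begin{Lemma}\label{l:root}
Let $H(t)=H+2tQ+t^2K$ be positive definite for all real $t$. Then
$$
\big\|H(1)^{1/2}-H(0)^{1/2}\big\|_\cS^2\le2\tr K,
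$$
and the inequality is strict unless $K=0$ and $H(1)=H(0)$.
\end{Lemma}

\begin{proof}
Positivity forces $K\ge0$, and $Q=0$ if $K=0$. Let $K\ne0$. A shift of $t$ does
not change $K$, so it suffices to show that the derivative $\dot R$ of
$H(t)^{1/2}$ at $t=0$ satisfies $\|\dot R\|_\cS^2<2\tr K$. This is clear if $Q=0$.
Otherwise choose a basis in which $H=\mathrm{diag}(h_1,\ldots,h_d)$, and define
$X\in\mathbb{S}$ by $X_{ij}=2Q_{ij}/(h_i+h_j)$. Then
$$
\|\dot R\|_\cS^2=\sum_{i,j}\frac{4Q_{ij}^2}{(h_i^{1/2}+h_j^{1/2})^2}
<\sum_{i,j}\frac{4Q_{ij}^2}{h_i+h_j}=2\tr(XQ).
$$
From $XH+HX=2Q$ we get $\tr(X^2H)=\tr(XQ)$. Let $X=\sum_i\lambda_iv_iv_i^T$ be the
spectral decomposition. Since $\lambda^2H-2\lambda Q+K\ge0$ for all real
$\lambda$,
$$
0\le\sum_iv_i^T(\lambda_i^2H-2\lambda_iQ+K)v_i=\tr K-\tr(XQ).\qedhere
$$
\end{proof}

For a synchronous pair and $k\ge1$, we apply the lemma to the right-hand side of
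\eqref{e:inf} with $y_{k-j}$ replaced by $y_{k-j}+tD_{k-j}$. This gives
\begin{equation}\label{e:key}
\big\|H_k'^{1/2}-H_k^{1/2}\big\|_\cS^2\le2\sum_{j\ge1}\tr\Phi_j(D_{k-j}D_{k-j}^T),
\end{equation}
with equality only if $H_k'=H_k$. As $E\eps_k\eps_k^T=I$, the left-hand side has
expectation $E|D_k|^2$.

\begin{proof}[Proof of Theorem~\ref{th:exist}.]
Take any joining. By stationarity and \eqref{e:key},
$$
E|D_1|^2\le2\tr\Psi(ED_1D_1^T)\le2\|\Psi\|_1E|D_1|^2\le E|D_1|^2.
$$
Hence equality holds in \eqref{e:key} a.s., and $H_1=H_1'$ a.s. The claim follows
from Lemmas~\ref{l:basic} and \ref{l:join}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}.]
Choose $z>1$ with $2\|\Phi(z)\|_1<1$. For a synchronous pair put
$Q_n=\sum_{k\le n}z^kED_kD_k^T$, which is finite. Multiplying \eqref{e:key} by
$z^k$, taking expectations and summing over $1\le k\le n$, we obtain
$$
\tr Q_n-\tr Q_0\le2\tr\Phi(z)(Q_n)\le2\|\Phi(z)\|_1\tr Q_n.
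$$
Thus $\tr Q_n$ is bounded, and $E|D_n|^2\le cz^{-n}$.
\end{proof}

The same summation proves the following fact. Let $\{x_k,\,k\in\mathbb{Z}\}$ be
bounded and non-negative, and let $0\le w_j\le c\theta^j$ with $\sum_jw_j<1$. Then
$x_k$ decays geometrically as $k\to\infty$, provided that
\begin{equation}\label{e:renewal}
x_k\le\sum_{j\ge1}w_jx_{k-j}+c\theta^k,\qquad k\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:chol}.]
We have $\Phi_j(X)=\sum_lF_{jl}XF_{jl}^T$ with lower triangular $F_{jl}$. Put
$w_{ij}=\sum_l(F_{jl})_{ii}^2$, and let $e_i$ be the $i$th unit vector. By
triangularity the $(i,i)$ entry of $\Psi^n(e_ie_i^T)$ is $(\sum_jw_{ij})^n$. Since
$\rho(\Psi)<1$, we get $\sum_jw_{ij}<1$. Fix $p\in[1,2)$ so close to $2$ that
$\sum_jw_{ij}^{p/2}<1$ for all $i$. Call a sequence of random variables negligible
if its $L^p$ norm decays geometrically. We show by induction on $i$ that the
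coordinates $D_{k,i}$ of a synchronous pair are negligible. By
Lemma~\ref{l:join} this proves the theorem.

By \eqref{e:inf}, $H_k$ is the Gram matrix of the square summable sequences
$$
g_{k,i}=\Big(e_i^TC_\infty^{1/2},\ \big\{(F_{jl}y_{k-j})_i\big\}_{j,l}\Big),
\qquad 1\le i\le d.
$$
Let $f_{k,1},\ldots,f_{k,d}$ be their Gram--Schmidt orthonormalization. The $i$th
row $\sigma_{k,i}$ of $\sigma(H_k)$ consists of the inner products of $g_{k,i}$
with $f_{k,1},\ldots,f_{k,i-1}$, the distance of $g_{k,i}$ from the span of these
vectors, and zeros. For fixed $f_{k,1},\ldots,f_{k,i-1}$ this is a $1$-Lipschitz
function of $g_{k,i}$. Therefore
\begin{equation}\label{e:row}
|\sigma_{k,i}'-\sigma_{k,i}|\le|g_{k,i}'-g_{k,i}|+c|g_{k,i}|\eta_k,
\qquad \eta_k=\max_{i'<i}|f'_{k,i'}-f_{k,i'}|,
\end{equation}
where $\eta_k=0$ if $i=1$.

Suppose that $D_{k,i'}$ is negligible for $i'<i$. By triangularity and the
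geometric decay of the $\Phi_j$, the differences $g'_{k,i'}-g_{k,i'}$, $i'<i$, are
negligible. For the same reason
$|g'_{k,i}-g_{k,i}|\le(\sum_jw_{ij}D_{k-j,i}^2)^{1/2}$ up to a negligible term.
The denominators in the Gram--Schmidt procedure are at least $\|C^{-1}\|^{-1/2}$,
so
$$
\eta_k\le\min\Big\{2,\ c(1+\tr H_k)^d\sum_{i'<i}|g'_{k,i'}-g_{k,i'}|\Big\}.
$$
As $E\tr H_k$ is bounded, Markov's inequality gives
$P(\eta_k>\theta^k)\le c\theta^k$ for some $\theta<1$. Hence all moments of
$\eta_k$ decay geometrically. Since $g_{k,i}$ is bounded in $L^2$ and $p<2$,
H\"older's inequality shows that $|g_{k,i}|\eta_k$ is negligible.

Finally, $E|D_{k,i}|^p\le E|\sigma'_{k,i}-\sigma_{k,i}|^p$ by the conditional
Jensen inequality. So for every $\delta>0$, \eqref{e:row} yields
$$
E|D_{k,i}|^p\le(1+\delta)\sum_{j\ge1}w_{ij}^{p/2}E|D_{k-j,i}|^p+c\theta^k.
$$
For small $\delta$ this is of the form \eqref{e:renewal}.
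\end{proof}

\begin{proof}[Proof of Propositions~\ref{p:root}--\ref{p:stable}.]
If $\rho(2\cA+\cB)<1$, then Lemma~\ref{l:basic}, applied with $2\cA_i$ in place of
$\cA_i$, gives $\rho(2\Psi)<1$. The matrix $V=\sum_{n\ge0}(2\Psi^*)^n(I)$
satisfies $2\Psi^*(V)\le\theta V$. With $\Gamma=V^{1/2}$, the pair
$(\Gamma y_k,\Gamma H_k\Gamma)$ follows a VEC model with the symmetric root, in
which $\Psi$ becomes $X\mapsto\Gamma\Psi(\Gamma^{-1}X\Gamma^{-1})\Gamma$. This map
has trace norm at most $\theta/2$, and Proposition~\ref{p:root} follows.

For Proposition~\ref{p:moments}, note that $\mu_p\ge1$, so Theorem~\ref{th:weak}
applies. Minkowski's inequality gives $\nu_p^2(M\eps_0)\le\mu_p\|M\|_\cS^2$ for
every matrix $M$. Define $y_k^\circ=0$ for $k\le0$ and continue by \eqref{e:y} and
\eqref{e:inf}. Then
$$
\nu_p^2(y_k^\circ)\le\mu_p\Big(\tr C_\infty+\sum_j\|\Phi_j\|_1\nu_p^2(y^\circ_{k-j})\Big),
$$
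so $y_k^\circ$ is bounded in $L^p$. It forms a synchronous pair with $y_k$, whence
$y_k-y_k^\circ\to0$ in $L^2$. By Fatou's lemma $E|y_0|^p<\infty$. For the pair
that defines $y_{km}$, \eqref{e:key} now gives
$\nu_p^2(D_k)\le2\mu_p\sum_j\|\Phi_j\|_1\nu_p^2(D_{k-j})$, which is of the form
\eqref{e:renewal}.

For Proposition~\ref{p:stable} write
$$
y_0-\tilde y_0=(H_0^{1/2}-\tilde H_0^{1/2})\eps_0+\tilde H_0^{1/2}(\eps_0-\tilde\eps_0).
$$
The bound \eqref{e:key} uses only \eqref{e:inf}. By joint stationarity, the first
term therefore has $L^2$ norm at most $(2\|\Psi\|_1)^{1/2}\nu_2(y_0-\tilde y_0)$.
The second has $L^2$ norm at most $\nu_2(\tilde y_0)\nu_2(\eps_0-\tilde\eps_0)$.
\end{proof}

We turn to the results of Section~\ref{s:sharp}.

\begin{proof}[Proof of Lemma~\ref{l:W}.]
We use the Hanson--Wright inequality (Rudelson and Vershynin~\cite{rv}). It states
that, with an absolute constant $c_*>0$, a standard normal vector $\xi$ and any
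square matrix $M$ satisfy
$$
P\big(|\xi^TM\xi-\tr M|>t\big)\le
2\exp\big\{-c_*\min\big(t^2/\|M\|_\cS^2,\ t/\|M\|\big)\big\}.
$$
Let the $W_l$ have independent $N(0,1/n)$ entries. Fix unit vectors $u,v$ and an
$N\times N$ matrix $Z$ with $\|Z\|_\cS=1$. Then
$\sum_{l,l'}Z_{ll'}\{(W_lu)^TW_{l'}v-\delta_{ll'}u^Tv\}$ is a centered quadratic
form as above, with $M=n^{-1}Z\otimes I_n\otimes uv^T$. Here $\|M\|_\cS^2=1/n$ and
$\|M\|\le1/n$. For $t\ge1$ the form thus exceeds $t$ in modulus with probability
at most $2e^{-c_*nt}$. It is trilinear in $(u,v,Z)$, so its supremum over the three
unit spheres is at most twice its maximum over $1/6$-nets. The nets can be chosen
with at most $13^{2d+N^2}\le13^{(2J+1)n}$ triples. For large $t$, depending only
on $J$, the union bound is less than one. We take $c_0=2t$.
\end{proof}

We need two elementary bounds on negative moments. First, let $\xi$ be standard
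normal, let $w$ be a fixed vector, and suppose that $\|M\|^2\le\mu$ and
$\|M\|_\cS^2>2\mu$. Then
\begin{equation}\label{e:neg}
E|M\xi+w|^{-2}\le(\|M\|_\cS^2-2\mu)^{-1}.
\end{equation}
Indeed, if $\mu_i$ are the eigenvalues of $MM^T$, concavity of the logarithm gives
$$
Ee^{-t|M\xi+w|^2}\le\prod_i(1+2t\mu_i)^{-1/2}\le(1+2t\mu)^{-\|M\|_\cS^2/(2\mu)},
$$
and we integrate over $t>0$. Second, for positive random variables $Y_i$,
\begin{equation}\label{e:harm}
EY_i^{-1}\le t_i^{-1}\ \text{ for all $i$}\qquad\text{implies}\qquad
E\Big(\sum_iY_i\Big)^{-1}\le\Big(\sum_it_i\Big)^{-1},
\end{equation}
because $(\sum_it_i)^2\le\sum_iY_i\sum_it_i^2/Y_i$.

Let $q(x,x')$ be the distance of $x'$ from the line $\mathbb{R}x$, and put
$$
h(t)=\frac{t}{(1+\sqrt{1+t})^2},\qquad t\ge0.
$$
The function $h$ increases from $0$ to $1$, and $h(t)/t$ decreases. The next lemma
shows that, to first order, the block \eqref{e:block} multiplies $q^2$ by almost
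$2s_j$.

\begin{Lemma}\label{l:step}
Assume \eqref{e:W}, let $s>0$, and put
$R(x)=\{I_n+(s/N)W(x)W(x)^T\}^{1/2}$. Let $x\ne0$ and $x'=\lambda x+v$, where $v$
is orthogonal to $x$ and $0<|v|^2\le|x'|^2/2$. Let $\dot R$ be the derivative of
$R$ at $\lambda x$ in direction $v$. For a standard normal $\xi\in\mathbb{R}^n$
define
$$
Y=q^2\big(R(x)\xi,\ (R(\lambda x)+\dot R)\xi\big).
$$
There is a constant $c_1$, depending only on $c_0$, such that for $N>c_1^2$
$$
EY^{-1}\le\Big\{2s\,(1-c_1N^{-1/2})\,h\Big(\frac{s|x'|^2}{4N}\Big)\,|v|^2\Big\}^{-1}.
$$
\end{Lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto the range of $W(x)$, and let
$P^\perp=I_n-P$. Put $G=(s/N)^{1/2}W(\lambda x)$ and $R_0=R(\lambda x)$. Both $R_0$
and $R(x)$ commute with $P$ and act as the identity on the range of $P^\perp$.
Differentiating $R^2$ gives
$$
R_0\dot R+\dot RR_0=(s/N)^{1/2}\{GW(v)^T+W(v)G^T\}.
$$
Hence $P^\perp\dot RP^\perp=0$, and
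$$
T:=P^\perp\dot RP=(s/N)^{1/2}P^\perp W(v)G^T(I_n+R_0)^{-1}.
$$

We split both arguments of $q$ by $P^\perp$ and $P$. This gives $Y\ge Y_1+Y_2$,
where
$$
Y_1=|Q_1T\xi|^2,\qquad Y_2=\big|Q_2\{T^T\xi+P(R_0+\dot R)P\xi\}\big|^2,
$$
and $Q_1,Q_2$ are the projections onto the orthogonal complements of $P^\perp\xi$
and of $R(x)P\xi$, respectively. Now $T\xi$ depends only on $P\xi$, and $T^T\xi$
depends only on $P^\perp\xi$. We apply \eqref{e:neg} with $\mu=\|T\|^2$, to $Y_1$
conditionally on $P^\perp\xi$ and to $Y_2$ conditionally on $P\xi$. Removing one
direction lowers the squared Hilbert--Schmidt norm by at most $\|T\|^2$. Together
with \eqref{e:harm} we obtain
\begin{equation}\label{e:EY}
EY^{-1}\le\big\{2(\|T\|_\cS^2-3\|T\|^2)\big\}^{-1},
\end{equation}
provided that the bracket is positive.

It remains to estimate $T$. Let $u=x/|x|$ and $U=W(u)^TW(u)$. By \eqref{e:W}, all
eigenvalues of $U$ are at most $1+c_0$, and at most $4c_0^2$ of them are below
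$1/2$. Also by \eqref{e:W},
$$
\|W(v)\|^2\le(1+c_0)|v|^2,\quad
\|W(v)\|_\cS^2\ge(N-c_0N^{1/2})|v|^2,\quad
\|W(u)^TW(v)\|_\cS\le c_0|v|.
$$
We expand $P$ in the left singular vectors of $W(u)$ and treat separately those
whose squared singular value is below $1/2$. This gives
$$
\|PW(v)\|_\cS^2\le\{2c_0^2+4c_0^2(1+c_0)\}|v|^2.
$$
So $M=W(v)^TP^\perp W(v)$ satisfies $\|M\|\le(1+c_0)|v|^2$ and
$\tr M\ge(N-cN^{1/2})|v|^2$, where $c$ depends only on $c_0$.

Next, $G^TG=\tau U$ with $\tau=s|\lambda x|^2/N\ge s|x'|^2/(2N)$, and
$G^T(I_n+R_0)^{-2}G=h(\tau U)$. Consequently
\begin{align*}
\|T\|_\cS^2&=\frac sN\tr\{Mh(\tau U)\}\ge\frac sN\,h(\tau/2)\,(\tr M-4c_0^2\|M\|),\\
\|T\|^2&\le\frac sN\|M\|\,h\big((1+c_0)\tau\big)\le\frac sN\|M\|\,2(1+c_0)\,h(\tau/2).
\end{align*}
Thus $\|T\|_\cS^2-3\|T\|^2\ge s(1-c_1N^{-1/2})h(\tau/2)|v|^2$, and \eqref{e:EY}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}.]
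{\em Step 1: choice of $N$ and $n$.} By \eqref{e:sj} we can fix
$N>\max(2,4c_0^2,c_1^2)$ such that $a_0(1+c_0N^{-1/2})\le a$ and such that the
numbers $\kappa_j=2s_j(1-c_1N^{-1/2})$ have sum greater than one. Define
$\gamma>1$ by $\sum_{j=1}^J\kappa_j\gamma^{-j}=1$. By monotone convergence we can
then fix $n\ge N^2$ such that
\begin{equation}\label{e:n}
\log\gamma+J\,E\log h\Big(\frac{s_J\chi_d^2}{4N}\Big)>0,
\end{equation}
where $\chi_d^2$ is chi-squared with $d=Jn$ degrees of freedom. Choose the $W_l$
by Lemma~\ref{l:W}. In model \eqref{e:model} we have $\|\cB\|_1\le b$. Moreover
$\|\cA\|_1\le a$, since \eqref{e:W} gives $\|W(u)\|_\cS^2\le N+c_0N^{1/2}$ for
$|u|=1$.

\smallskip
{\em Step 2: the distance of two trajectories.} Suppose that there is a causal
solution \eqref{e:g}. Let $\{y_k'\}$ be the stationary solution obtained by
replacing $\eps_j$ with $\eps_j'$ for $j\le0$. Let $\cF_k$ be generated by
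$\{\eps_j,\eps_j',\,j\le k\}$. By martingale convergence,
$$
E|y_k-y_k'|^2=2E\big|y_0-E(y_0\,|\,\eps_0,\ldots,\eps_{1-k})\big|^2\to0.
$$
Hence $u_k=q^2(y_k,y_k')$ tends to zero in $L^1$. Define
$$
L_k=\sum_{i=1}^J\alpha_iu_{k-i},\qquad
\alpha_i=\sum_{j=i}^J\kappa_j\gamma^{i-1-j},\qquad \alpha_{J+1}=0.
$$
Then $\alpha_1=1$ and $\kappa_i+\alpha_{i+1}=\gamma\alpha_i$. Since $EL_k\to0$, we
have $E\log L_k\to-\infty$. We show that this is impossible.

\smallskip
{\em Step 3: a crude lower bound.} For $k\le0$ the two solutions are independent,
and $y_k'$ is conditionally normal with covariance $H_k'\ge I$. So $u_k>0$ a.s.\
for $k\le0$, and $E\log L_1\ge E\log u_0>-\infty$.

Let $X=\lambda_1uu^T+\lambda_2vv^T$ with orthonormal $u,v$. By \eqref{e:W},
$$
\Big\|\sum_lW_lXW_l^T\Big\|_\cS^2\ge
\big\{(N^{1/2}-c_0)^2-c_0^2\big\}(\lambda_1^2+\lambda_2^2),
$$
and the constant in braces is positive. We apply this to $X=x'x'^T-xx^T$, whose
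norm is at least $|x'|q(x,x')$. In view of \eqref{e:block}, we get
$$
\|H_k'-H_k\|^2\ge c^{-1}L_k\min_{1\le j\le J}|y'_{k-j}|^2,\qquad k\ge1.
$$
Put $\Delta_k=H_k'^{1/2}-H_k^{1/2}$. Then
$\|H_k'-H_k\|^2\le2\|\Delta_k\|^2\tr(H_k+H_k')$.

Since $n>2N$, there is an $\cF_{k-1}$-measurable unit vector $e$ which is fixed by
both $H_k$ and $H_k'$. Let $w$ be an $\cF_{k-1}$-measurable unit eigenvector of
$\Delta_k$ for an eigenvalue of largest modulus. If $L_k>0$, then $\Delta_k\ne0$
and $w$ is orthogonal to $e$. The parallelogram spanned by $y_k$ and $y_k'$ has at
least the area of its projection onto the plane of $e$ and $w$. Therefore
$$
|y_k|\,u_k^{1/2}\ge\big|(e^Ty_k)(w^Ty_k')-(w^Ty_k)(e^Ty_k')\big|
=\|\Delta_k\|\,|e^T\eps_k|\,|w^T\eps_k|.
$$
By induction $u_k>0$ a.s.\ for all $k$. As $L_{k+1}\ge u_k$, we arrive at
$$
\frac{L_k}{L_{k+1}}\le
\frac{c\,|y_k|^2\tr(H_k+H_k')}
{|e^T\eps_k|^2\,|w^T\eps_k|^2\,\min_{1\le j\le J}|y'_{k-j}|^2}.
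$$
Here $e^T\eps_k$ and $w^T\eps_k$ are standard normal, and $|y_{k-j}'|^2$ dominates
a $\chi_d^2$ variable. The factors in the numerator are bounded in $L^1$. It
follows that
\begin{equation}\label{e:ui}
\sup_{k\ge1}E\big\{\log^+(L_k/L_{k+1})\big\}^2<\infty.
\end{equation}
In particular $E\log L_k$ is finite for all $k\ge1$.

\smallskip
{\em Step 4: the drift near the diagonal.} Let $\Omega_k\in\cF_{k-1}$ be the event
that $u_{k-j}\le|y'_{k-j}|^2/2$ for $1\le j\le J$. By Step~2,
$P(\Omega_k)\to1$. The variables
$$
\phi_k=\prod_{j=1}^Jh\Big(\frac{s_J|y'_{k-j}|^2}{4N}\Big)\in(0,1]
$$
form a stationary sequence, and $\log\gamma+E\log\phi_0>0$ by \eqref{e:n}.

On $\Omega_k$, let $Y_{kj}$ be the variable $Y$ of Lemma~\ref{l:step} for
$s=s_j$, $x=y_{k-j}$, $x'=y'_{k-j}$, with $\xi$ the $j$th block of $\eps_k$. The
lemma gives $E(Y_{kj}^{-1}|\cF_{k-1})\le(\phi_k\kappa_ju_{k-j})^{-1}$. Put
$$
\tilde L_{k+1}=\sum_{j=1}^J(Y_{kj}+\alpha_{j+1}u_{k-j}).
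$$
By \eqref{e:harm} and the identity $\kappa_j+\alpha_{j+1}=\gamma\alpha_j$,
$$
E(\tilde L_{k+1}^{-1}\,|\,\cF_{k-1})\le(\gamma\phi_kL_k)^{-1}
\qquad\text{on }\Omega_k.
$$
Define $X_k=\gamma\phi_kL_k/\tilde L_{k+1}$ on $\Omega_k$ and $X_k=1$ elsewhere.
Then $EX_k\le1$.

We now compare $\tilde L_{k+1}$ with $L_{k+1}$. The map $R$ in Lemma~\ref{l:step}
is smooth, so $\|R(x')-R(\lambda x)-\dot R\|\le K(|x'|)|v|^2$ with a locally
bounded function $K$. Moreover, $u_k$ is at least the sum over the $J$ blocks of
the values of $q^2$ for the corresponding blocks of $y_k$ and $y_k'$. By the
triangle inequality,
$$
L_{k+1}^{1/2}\ge\tilde L_{k+1}^{1/2}-O_P(1)L_k\qquad\text{on }\Omega_k.
$$
We know that $L_k=o_P(1)$, and that
$L_k/\tilde L_{k+1}=X_k/(\gamma\phi_k)=O_P(1)$ on $\Omega_k$. Hence
$$
Z_k:=\gamma\phi_kL_k/L_{k+1}\le X_k+o_P(1).
$$
Fix $\delta>0$. The positive part of $\log(\delta+Z_k)-\log(\delta+X_k)$ tends to
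zero in probability. It is at most $\log(1+Z_k/\delta)$, which is uniformly
integrable by \eqref{e:ui}. Jensen's inequality now gives
$$
\limsup_{k\to\infty}E\log Z_k\le\limsup_{k\to\infty}E\log(\delta+X_k)\le\log(1+\delta).
$$
Letting $\delta\to0$, we conclude that
$$
\liminf_{k\to\infty}\,(E\log L_{k+1}-E\log L_k)\ge\log\gamma+E\log\phi_0>0.
$$
This contradicts $E\log L_k\to-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nonunique}.]
Start from model \eqref{e:model} as chosen above. In dimension $2d$ consider the
BEKK model with intercept $C\oplus C$, ARCH matrices $A_l\oplus0$ and
$0\oplus A_l$, $1\le l\le N$, and GARCH matrix $B\oplus B$. The trace norms of its
operators are unchanged. As innovations take $(\eps_k,\zeta_k\eps_k)$, where the
$\zeta_k$ are i.i.d.\ symmetric signs independent of everything else. These
vectors have mean zero, covariance $I$ and standard normal marginals.

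Let $(y_k,H_k)$ and $(y_k',H_k')$ be the joining of a stationary solution of
\eqref{e:model} with itself. By Lemma~\ref{l:join}, both
$$
\big((y_k,\zeta_ky_k),\ H_k\oplus H_k\big)\qquad\text{and}\qquad
\big((y_k,\zeta_ky_k'),\ H_k\oplus H_k'\big)
$$
are stationary solutions of the enlarged model. In the first, the two diagonal
blocks always agree. In the second they differ with positive probability, by
Theorem~\ref{th:sharp} and Lemma~\ref{l:join}.
\end{proof}

\end{document}
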